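\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fl}[1]{\Bigl\lfloor \frac{#1}{n} \Bigr\rfloor}

\begin{document}

\title[The parabolic Lookup Conjecture]
{Bruhat covers and the parabolic Lookup Conjecture for simply-laced affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parabolic Lookup Conjecture of Boe and Graham for the affine
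Grassmannians of all simply-laced types, in a stronger form: a Schubert variety is
rationally smooth at a torus-fixed point if and only if its Bruhat graph has the least
possible degree at this point and at the points covering it. The same criterion holds
for all finite-dimensional flag varieties of simply-laced type. In types $D$ and $E$,
the covers cannot be omitted. We also show that the conjecture does not extend to
arbitrary affine partial flag varieties: in affine type $A$, it fails for every
non-maximal parabolic subgroup whose Weyl group is not abelian.
\end{abstract}

\maketitle

\section{Introduction}

We prove that, in a simply-laced affine Grassmannian, the rational smoothness of a
Schubert variety $X_w$ at a torus-fixed point $x$ is decided by counting the
torus-stable curves through $x$ and through the elements which cover $x$ in the Bruhat
order. This settles the parabolic Lookup Conjecture of Boe and Graham
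\cite[Conjecture~1.2]{BG1} for these varieties. We also disprove the extension of the
conjecture to general affine partial flag varieties.

The number of stable curves through a fixed point $v$ of $X_w$ is the degree of $v$ in
the Bruhat graph of the interval $[e,w]$. It is at least $\dim X_w$, and the excess is
called the defect of $v$. Our positive result comes from the following property of
this graph: a vertex having two lower neighbors of defect zero has defect zero itself.
To prove it, we attach to a hypothetical counterexample a nonempty finite set of roots
which is stable under two reflections, and we show that no such set exists. The
negative result comes from a family of Bruhat intervals of affine permutations on
which the defect depends only on the residue of a single entry.

The problem goes back to the Carrell-Peterson criterion \cite{Ca}, according to which
$X_w$ is rationally smooth at $x$ exactly when the defect vanishes on the whole
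interval $[x,w]$. In finite type $A$, Deodhar \cite{De} had shown that it is enough to
look at $x$; this is false in general. Boe and Graham \cite{BG1} conjectured that, in
finite type, one only has to look at $x$ and at its upper neighbors in the Bruhat
graph. This is the (ordinary) Lookup Conjecture. Their parabolic conjecture asks for
more, since it allows only those neighbors which are maximal in their parabolic cosets.
The study of the affine case was begun by Graham and Li \cite{GL}, and the ordinary
conjecture in type $A_2^{(1)}$ was proved in \cite{BG2}.

The work closest to ours is that of Gaetz and Gao \cite{GG}. They reduced the ordinary
conjecture to reflection subgroups of rank three, and deduced it in finite types and in
type $A_n^{(1)}$ from the known low-rank cases. They also proved the parabolic
conjecture for the affine Grassmannian of type $A$, by showing that the degree is
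monotone there. That argument is special to type $A$: in types $D$ and $E$, there are
points of defect zero which are not rationally smooth (see Example~\ref{ex:adjoint}).
We take two ideas from \cite{GG}, namely the comparison of degrees along an edge one
dihedral subgroup at a time, and the purity of the slices of a Bruhat interval through
a point of defect zero. We do not use any previously known case of either conjecture.

Passing from neighbors to covers makes a real difference in affine type. A point $x$
of defect zero has $\ell(w)-\ell(x)$ upper neighbors, whereas the number of its covers
is bounded in terms of the root system \cite{BaG}. Thus our criterion involves a
bounded number of vertices, however large the Schubert variety is. The same proof
applies to the finite-dimensional flag varieties of types $A$, $D$, $E$, where it gives
a criterion for smoothness. We should stress that the non-simply-laced affine
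Grassmannians are not treated here; see Remark~\ref{rem:open}.

The paper is organized as follows. In Section~\ref{sec:graphs}, we recall the
conjecture and state two lemmas on slices of Bruhat intervals. In
Section~\ref{sec:two}, we prove the property of the Bruhat graph mentioned above
(Theorem~\ref{thm:two}). Section~\ref{sec:lookup} contains its application to rational
smoothness (Theorem~\ref{thm:main}), and Section~\ref{sec:counter} contains the
counterexamples (Theorem~\ref{thm:counter}). The two lemmas are proved in
Section~\ref{sec:proofs}.

\section{Bruhat graphs and their slices}
\label{sec:graphs}

In this section we fix our notation, and collect the facts about reflection subgroups
and affine permutations that will be used later.

\subsection{Basic notation}
\label{subsec:notation}

Let $(W,S)$ be a finite Weyl group or an irreducible affine Weyl group, of simply-laced
type, with length function $\ell$, Bruhat order $\le$, and covering relation
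$\lessdot$. Let $\Phi$ be the set of real roots of the corresponding Kac-Moody algebra,
and $\Phi^+$ the subset of positive ones. We normalize the invariant form by
$(\beta,\beta)=2$ for $\beta\in\Phi$, and denote by $r_\beta$ the reflection in
$\beta$. In the affine case, $\delta$ is the null root, and we set
$J_0:=S\setminus\{s_0\}$, where $s_0$ is the affine simple reflection; thus $W_{J_0}$
is the finite Weyl group, and its root system is denoted by $\Phi_0$.

For $J\subset S$ with $W_J$ finite, let $w_J$ be the longest element of $W_J$. We write
$W^J$ (resp., $M_J=W^Jw_J$) for the set of minimal (resp., maximal) representatives of
the cosets $vW_J$. If $w\in M_J$, then the interval $[e,w]$ is a union of such cosets.
The Schubert varieties in the affine Grassmannian are indexed by $M_{J_0}$.

The \emph{Bruhat graph} has vertex set $W$, and an edge from $v$ to $r_\beta v$ with
label $\beta\in\Phi^+$ whenever $v<r_\beta v$. In this case we call $v$ a \emph{lower
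neighbor} of $r_\beta v$, and $r_\beta v$ an \emph{upper neighbor} of $v$. The
\emph{defect} of $v\in[e,w]$ is
\[
 q_w(v):=\#\{\beta\in\Phi^+\mid r_\beta v\le w\}-\ell(w)\,.
\]
Note that $q_w(w)=0$, and that $q_w$ is constant on each coset $vW_J$ if $w\in M_J$.
Let $X_w$ be the Schubert variety of $w$ in the full flag variety, and let $P_{x,w}$
denote the Kazhdan-Lusztig polynomial. We know the following from \cite{Ca,Dy2}; see
also \cite[Chapter~12]{Ku}.

\begin{thm}\label{thm:CP}
Let $x\le w$.
\begin{enumerate}
\item {\rm (Deodhar's inequality)} We have $q_w(x)\ge 0$.
\item {\rm (Carrell-Peterson criterion)} The variety $X_w$ is rationally smooth at $x$
if and only if $P_{x,w}=1$, if and only if $q_w(v)=0$ for all $v\in[x,w]$.
\end{enumerate}
\end{thm}

If $w\in M_J$, then $X_w$ is a fiber bundle with smooth fibers over its image in the
partial flag variety of type $J$, so the same criterion applies to this image. The
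following statement was conjectured for finite $W$ in \cite[Conjecture~1.2]{BG1}; we
use the formulation of \cite[Section~1.2]{GG}, which includes the affine case. The
ordinary Lookup Conjecture is the case $J=\emptyset$.

\begin{conj}[Parabolic Lookup Conjecture for $(W,J)$]\label{conj:lookup}
Let $x\le w$ be elements of $M_J$. Assume that $q_w(x)=0$, and that $q_w(y)=0$ for every
upper neighbor $y\le w$ of $x$ which belongs to $M_J$. Then $q_w(v)=0$ for all
$v\in[x,w]$.
\end{conj}

\subsection{Slices}
\label{subsec:slices}

Let $U\subset\BR\Phi$ be a subspace spanned by roots, and let $W_U$ be the subgroup
generated by the $r_\beta$ with $\beta\in\Phi\cap U$. It is a Coxeter group with
positive roots $\Phi^+\cap U$. By \cite[Theorem~1.4]{Dy1}, each coset $W_Uv$ has a
unique shortest element $v_0$, and $h\mapsto hv_0$ is an isomorphism from the Bruhat
graph of $W_U$ onto the subgraph induced on $W_Uv$; it preserves labels and directions.
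We use it to transport the length function and the Bruhat order of $W_U$ to the coset,
and denote the results by $\ell_U$ and $\preceq_U$. Thus $\ell_U(v)$ is the number of
lower neighbors of $v$ in $W_Uv$, and $v\preceq_U v'$ means that there is a directed
path from $v$ to $v'$ with all labels in $U$.

\begin{definition}[\cite{GG}]
For $v\le w$, the set $[e,w]\cap W_Uv$ is called the \emph{$U$-slice} of $[e,w]$
through $v$. It is a finite order ideal for $\preceq_U$. The degree of $v$ in it is
denoted by
\[
 d_U(v):=\#\{\beta\in\Phi^+\cap U\mid r_\beta v\le w\}\,.
\]
\end{definition}

The next lemma is part of \cite[Proposition~4.1]{GG}. It is our only geometric
ingredient beyond Theorem~\ref{thm:CP}, and we include its proof in
Section~\ref{subsec:pfpure}.

\begin{lem}\label{lem:pure}
Assume that $q_w(v)=0$. If $m$ is a maximal element of the $U$-slice of $[e,w]$ through
$v$, and $v\preceq_U m$, then $\ell_U(m)=d_U(v)$.
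\end{lem}

By a \emph{plane} we mean a two-dimensional subspace $P$ spanned by roots. The group
$W_P$ is dihedral. It is infinite if $\delta\in P$, and of type $A_1\times A_1$ or $A_2$
otherwise. In a dihedral group, two elements are neighbors exactly when their lengths
have different parities, and the Bruhat order just compares lengths. Hence there are
two possibilities for a $P$-slice.
\begin{enumerate}
\item[(a)] It has a unique maximal element, of length $k$. Then $d_P(v)=k$ for all $v$
in the slice, and we call the slice \emph{principal}.
\item[(b)] It has two maximal elements, both of length $k$. Then it has $2k+1$
elements, and $d_P(v)$ is $k$ or $k+1$ according as $k-\ell_P(v)$ is even or odd. We
call such a slice \emph{split}.
\end{enumerate}

The following lemma, which is proved in Section~\ref{subsec:pfhex}, excludes one kind
of split slice in small rank.

\begin{lem}\label{lem:hex}
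Let $W$ be of type $A_2\times A_1$, $A_3$, or $A_2^{(1)}$, and let $P$ be a plane of
type $A_2$. If an interval $[e,m]$ in $W$ contains both elements of a coset $W_Pv$ with
$\ell_P=2$, then it contains the whole coset.
\end{lem}

\subsection{Affine permutations}
\label{subsec:affperm}

Let $W$ be of type $A_{n-1}^{(1)}$, with $n\ge3$. Let $\CA$ be the set of all
$t\in\BZ^n$ whose entries are pairwise incongruent modulo $n$ and have sum
$\binom{n}{2}$. For $1\le i<j\le n$ and $k\in\BZ$, the reflection $r_{ij,k}$ in the
hyperplane $t_i-t_j=kn$ acts by
\[
 (t_i,\,t_j)\longmapsto(t_j+kn,\,t_i-kn)\,,
\]
and fixes the other entries. These are the reflections of $W$, and $W$ acts simply
transitively on $\CA$. The point $o:=(n-1,\ldots,1,0)$ lies in the fundamental alcove
$t_1>\cdots>t_n>t_1-n$, and we identify $v\in W$ with $v(o)\in\CA$. A reflection lowers
$t$ exactly when its hyperplane separates $t$ from $o$. Therefore
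\begin{equation}\label{eq:up}
 r_{ij,k}\,t>t\iff
 \begin{cases}
  t_i>t_j & \text{if $k=0$},\\[1mm]
  \text{$r_{ij,k}$ increases $t_1^2+\cdots+t_n^2$} & \text{if $k\ne0$}.
 \end{cases}
\end{equation}

For $c\in\BZ/n\BZ$, let $\sigma_c:\CA\to\CA$ add $1$ to the entry congruent to $c$, and
subtract $1$ from the entry congruent to $c+1$. These maps commute with the action of
$W$, and they are the right multiplications by the simple reflections; we use the same
symbols for the latter. Extend $t$ to a bijection $i\mapsto t_i$ of $\BZ$ by
$t_{i+n}:=t_i-n$, and let $p_t$ be the inverse bijection. For $c\in\BZ$, the point
$t\sigma_c$ is the mirror image of $t$ in the hyperplane on which the entries with
indices $p_t(c)$ and $p_t(c+1)$ are equal. Since $o_i=n-i$ for all $i\in\BZ$, we obtain
\begin{equation}\label{eq:descent}
 t\sigma_c<t\iff p_t(c)<p_t(c+1)\,.
\end{equation}

\section{Vertices with two lower neighbors of defect zero}
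\label{sec:two}

Throughout this section, we fix $w\in W$, and assume that
\begin{equation}\label{eq:hyp}
 \text{either $W$ is finite, or $W$ is affine and $w\in M_{J_0}$.}
\end{equation}
Unless stated otherwise, slices and degrees refer to $[e,w]$. The main result of the
section is Theorem~\ref{thm:two}. We first determine how the degree can grow along an
edge which starts at a vertex of defect zero.

\begin{lem}\label{lem:split}
Let $u\le w$, and let $v=r_\beta u$ be a lower neighbor of $u$ with $q_w(v)=0$. Let $P$
be a plane containing $\beta$ such that the $P$-slice through $u$ is split. Then $P$ is
of type $A_2$, the slice consists of all elements of $W_Pu$ except the largest one, and
\[
 \ell_P(v)=0\,,\qquad \ell_P(u)=1\,,\qquad d_P(u)=d_P(v)+1\,.
\]
\end{lem}

\begin{proof}
Suppose that $W$ is affine and $\delta\in P$. Then the plane $u^{-1}P$ contains $\delta$
and a real root, so it contains some $\alpha\in\Phi_0$. We have
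$ur_\alpha=r_{u\alpha}u\in W_Pu$. Since $w\in M_{J_0}$, right multiplication by
$r_\alpha$ is an involution of the slice without fixed points. This is impossible,
because a split slice has an odd number of elements. Hence $P$ is of type
$A_1\times A_1$ or $A_2$.

Let $k$ be the length of the two maximal elements of the slice. By
Lemma~\ref{lem:pure}, we have $d_P(v)=k$, so $k-\ell_P(v)$ is even. As
$\ell_P(v)<\ell_P(u)\le k$, it follows that $k\ge\ell_P(v)+2$. A coset of type
$A_1\times A_1$ or $A_2$ has two elements of the same length $k\ge2$ only if its type is
$A_2$ and $k=2$. So $\ell_P(v)=0$, and the neighbor $u$ of $v$ has $\ell_P(u)=1$. The
last equality follows from (b) in Section~\ref{subsec:slices}.
\end{proof}

\begin{thm}\label{thm:two}
Assume \eqref{eq:hyp}, and let $u\le w$. If $u$ has two distinct lower neighbors of
defect zero, then $q_w(u)=0$.
\end{thm}

\begin{proof}
Let $u_1=r_{\beta_1}u$ and $u_2=r_{\beta_2}u$ be these neighbors, and suppose that
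$q_w(u)>0$. We call a plane split or principal if its slice through $u$ is so. Each
positive root other than $\beta_1$ lies in exactly one plane containing $\beta_1$.
Hence
\begin{equation}\label{eq:sum}
 q_w(u)-q_w(u_1)=\sum_{P\ni\beta_1}\bigl(d_P(u)-d_P(u_1)\bigr)\,.
\end{equation}
The principal planes contribute zero, so there is a split plane $P\ni\beta_1$. By
Lemma~\ref{lem:split}, it is of type $A_2$, and $u$ has only one lower neighbor in
$W_Pu$. Thus $\beta_2\notin P$, and $U:=P+\BR\beta_2$ has dimension three. If
$\delta\in U$, then $U=P+\BR\delta$, and $W_U$ is of type $A_2^{(1)}$. Otherwise $U$ is
positive definite, and $W_U$ is of type $A_2\times A_1$ or $A_3$. In particular,
Theorem~\ref{thm:CP} and Lemmas~\ref{lem:pure} and~\ref{lem:hex} can be applied to the
group $W_U$.

Let $I$ be the $U$-slice through $u$, and let $\CM$ be the set of those maximal elements
$m$ of $I$ which satisfy $u\preceq_U m$. For $m\in\CM$, the set
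$I_m:=\{v\mid v\preceq_U m\}$ is contained in $I$, and it is identified with a lower
Bruhat interval in $W_U$. We define
\[
 \Omega:=\bigl\{\gamma\in\Phi\cap U \mid
   r_\gamma u\in I\setminus I_m\ \text{ for some $m\in\CM$}\bigr\}\,.
\]
This is a finite set, and $r_\gamma u>u$ for all $\gamma\in\Omega$; in particular,
$\pm\beta_1,\,\pm\beta_2\notin\Omega$. We claim that, for $i\in\{1,2\}$ and every plane
$Q$ with $\beta_i\in Q\subset U$,
\begin{equation}\label{eq:Omega}
 \Omega\cap Q=
 \begin{cases}
  \emptyset & \text{if $Q$ is principal},\\[1mm]
  (\Phi\cap Q)\setminus\{\pm\beta_i\} & \text{if $Q$ is split}.
 \end{cases}
\end{equation}

Assume first that $Q$ is principal, and let $m\in\CM$. By Lemma~\ref{lem:pure}, we have
\begin{equation}\label{eq:lm}
 \ell_U(m)=d_U(u_i)\,.
\end{equation}
By Deodhar's inequality in $W_U$, the vertex $u_i$ has at least $\ell_U(m)$ neighbors in
$I_m$. Hence $I_m$ contains all the neighbors of $u_i$ in $I$, and $u_i$ has defect zero
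in $I_m$. Now we apply Lemma~\ref{lem:pure} to the interval $I_m$ and the plane $Q$. It
shows that $I_m\cap W_Qu$ contains an element with $\ell_Q=d_Q(u_i)$. The only such
element of the principal slice $I\cap W_Qu$ is its maximum. So $I_m$ contains this whole
slice. Since $m$ was arbitrary, we get $\Omega\cap Q=\emptyset$.

Assume next that $Q$ is split. By Lemma~\ref{lem:split}, there are two positive roots
$\gamma,\gamma'$ in $Q$ other than $\beta_i$, the elements $r_\gamma u$ and
$r_{\gamma'}u$ lie in $I$ and have $\ell_Q=2$, and the largest element of $W_Qu$ is not
in $I$. Choose $m\in\CM$ with $r_{\gamma'}u\preceq_U m$. Lemma~\ref{lem:hex} shows that
$r_\gamma u\notin I_m$. Thus $\pm\gamma\in\Omega$, and similarly $\pm\gamma'\in\Omega$.
This proves \eqref{eq:Omega}.

Taking $Q=P$ in \eqref{eq:Omega}, we see that $\Omega\ne\emptyset$. Moreover, for
$\gamma\in\Omega$, the plane spanned by $\gamma$ and $\beta_i$ must be split, hence of
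type $A_2$. We conclude that
\begin{equation}\label{eq:stable}
 (\gamma,\beta_i)=\pm1\quad\text{and}\quad r_{\beta_i}\gamma\in\Omega
 \qquad\text{for all $\gamma\in\Omega$ and $i\in\{1,2\}$}\,.
\end{equation}
Fix $\gamma\in\Omega$. We obtain a contradiction for each possible value of
$(\beta_1,\beta_2)$.

{\bf Case 1.} Assume that $(\beta_1,\beta_2)=\pm1$. Then
$(r_{\beta_1}\gamma,\beta_2)=(\gamma,\beta_2)-(\gamma,\beta_1)(\beta_1,\beta_2)$ is even,
which contradicts \eqref{eq:stable}.

{\bf Case 2.} Assume that $(\beta_1,\beta_2)=\pm2$. Then $\beta_2=\pm\beta_1+k\delta$
with $k\ne0$, and so $r_{\beta_1}r_{\beta_2}\gamma=\gamma\pm k\delta$. Iterating this,
we find that $\Omega$ is infinite, a contradiction.

{\bf Case 3.} Assume that $(\beta_1,\beta_2)=0$. Then $W_U$ is of type $A_3$, and
\eqref{eq:stable} shows that $\Omega$ consists of all the roots in $U$ other than
$\pm\beta_1,\,\pm\beta_2$. Hence $d_U(u)=6$, and all four planes of type $A_2$ in $U$
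are split. Two of them contain $\beta_1$, while $\BR\beta_1+\BR\beta_2$ is principal by
Lemma~\ref{lem:split}. Counting as in \eqref{eq:sum}, we get $d_U(u_1)=4$. So every
$m\in\CM$ has $\ell_U(m)=4$, by \eqref{eq:lm}.

Identify $W_Uu$ with the symmetric group $S_4$. The only lower neighbors of $u$ in this
coset are $u_1$ and $u_2$, and their labels are orthogonal, so $u=2143$. The largest
elements of the four cosets of type $A_2$ through $u$ are
\[
 3241\,,\qquad 4213\,,\qquad 2431\,,\qquad 4132\,,
\]
and none of them lies in $I$. The only other permutation of length four is $3412$.
Therefore $\CM$ has a single element $m$. But then every neighbor of $u$ in $I$ belongs
to $I_m$, that is, $\Omega=\emptyset$. This contradiction completes the proof.
\end{proof}

\section{The parabolic Lookup Conjecture for affine Grassmannians}
\label{sec:lookup}

We can now prove our main result.

\begin{thm}\label{thm:main}
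Let $W$ be a simply-laced affine Weyl group and $J=J_0$, or let $W$ be a simply-laced
finite Weyl group and $J\subset S$ arbitrary. For $x\le w$ in $M_J$, the following are
equivalent.
\begin{enumerate}
\item The Schubert variety $X_w$ is rationally smooth at $x$, that is, $P_{x,w}=1$.
\item We have $q_w(x)=0$, and $q_w(y)=0$ for all $y\in M_J$ with $x\lessdot y\le w$.
\end{enumerate}
In particular, Conjecture~{\rm\ref{conj:lookup}} holds for $(W,J)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:CP}\,(2), condition (1) implies (2). Assume (2), and let
$z:=xw_J\in W^J$. Since $q_w$ is constant on cosets of $W_J$, we have $q_w(z)=0$.

Let $z\lessdot y\le w$; we show that $q_w(y)=0$. This is clear if $y\in zW_J$.
Otherwise, the minimal representative of $yW_J$ is strictly larger than $z$, because the
projection $W\to W^J$ preserves the order. By comparing lengths, we see that it equals
$y$. Then $yw_J$ belongs to $M_J\cap[e,w]$ and covers $x$, so $q_w(y)=q_w(yw_J)=0$.

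We now prove that $q_w(u)=0$ for all $u\in[z,w]$, by induction on $\ell(u)$. By the
above, we may assume that $\ell(u)\ge\ell(z)+2$. Choose $u_0\in[z,u]$ with
$\ell(u_0)=\ell(u)-2$. The interval $[u_0,u]$ has exactly two middle elements
\cite[Lemma~2.7.3]{BB}. They are lower neighbors of $u$, and they have defect zero by
the induction hypothesis. Theorem~\ref{thm:two} gives $q_w(u)=0$. As
$[x,w]\subset[z,w]$, condition (1) follows from Theorem~\ref{thm:CP}\,(2). The last
assertion holds because every cover is an upper neighbor.
\end{proof}

An element of an affine Weyl group is covered by at most $|\Phi_0|$ elements
\cite[Proposition~2.2]{BaG}. Also, by Peterson's theorem \cite{CK}, a rationally smooth
point of a Schubert variety of finite simply-laced type is smooth. Thus we obtain the
following.

\begin{cor}\label{cor:main}\mbox{}
\begin{enumerate}
\item In a simply-laced affine Grassmannian, the rational smoothness of a Schubert
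variety at a fixed point is decided by the defects of at most $|\Phi_0|+1$ vertices of
the Bruhat graph.
\item Let $W$ be finite and simply-laced, and let $x\le w$. Then $X_w$ is smooth at $x$
if and only if $q_w(x)=0$ and $q_w(y)=0$ for all $y$ with $x\lessdot y\le w$.
\end{enumerate}
\end{cor}

In the affine Grassmannian of type $A$, the condition $q_w(x)=0$ alone is sufficient
\cite[Corollary~1.6]{GG}. The next example shows that the covers are needed in all the
other simply-laced types.

\begin{ex}\label{ex:adjoint}
Let $\Phi_0$ be of type $D$ or $E$, with highest root $\theta$ and Coxeter number $h$.
We identify $W/W_{J_0}$ with the root lattice, so that $s_0W_{J_0}$ corresponds to
$\theta$. Two distinct lattice points are exchanged by a reflection exactly when their
difference is an integer multiple of a root, and this reflection is unique. So the
defect of a lattice point in a lower interval is the number of its neighbors in this
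sense, minus the length of the interval.

The set $\Phi_0\cup\{0\}$ is a lower interval with maximum $-\theta$. In it, a root
$\mu$ has $2h-2$ neighbors, namely $0$, $-\mu$, and the $2h-4$ roots $\nu$ with
$(\mu,\nu)=1$; in particular, the interval has length $2h-2$. Exactly one simple root
$\alpha$ is not orthogonal to $\theta$, so $-\theta$ covers only $-\theta+\alpha$.
Hence, on removing $-\theta$, we obtain a lower interval of length $2h-3$. The point
$\theta$ loses a neighbor, and has defect $0$ in the new interval. Its cover
$\theta-\alpha$ loses none, and has defect $1$.
\end{ex}

\section{Counterexamples in affine type $A$}
\label{sec:counter}

In this section, $W$ is of type $A_{n-1}^{(1)}$, and we use the notation of
Section~\ref{subsec:affperm}. We first construct lower intervals on which the defect can
be computed in closed form. Fix integers $b$ and $R$ with $2\le b\le n-1$, set
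$R':=R-n+b$, and let
\[
 I:=\{t\in\CA\mid t_1,\ldots,t_{n-1}\le R,\ \ t_n\le R'\}\,.
\]
We write $R_i$ for the bound imposed on $t_i$, and we assume that $R$ is so large that
$I\ne\emptyset$. Let $B\subset\BZ/n\BZ$ be the set of residues of $R-n+1,\ldots,R'$.

\begin{prop}\label{prop:family}
There is an element $w\in W$ such that $I=[e,w]$. For $t\in I$, we have
\begin{equation}\label{eq:defect}
 q_w(t)=\begin{cases}0&\text{if $t_n\bmod n\in B$},\\[1mm]
 1&\text{otherwise}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
The set $I$ is finite, since the entries are bounded above and have a fixed sum. Let us
check that it is an order ideal. Let $t\in I$ and $r_{ij,k}t<t$; we use \eqref{eq:up}.
If $k=0$, then $t_i<t_j\le R_j\le R_i$, so $r_{ij,k}t\in I$. If $k\ne0$, then the two
new entries lie strictly between $t_i$ and $t_j$. The bounds are then clear, unless
$j=n$ and $t_i>t_n$. In that case, the new last entry is congruent to $t_i$ and smaller
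than it, hence at most $R-n<R'$.

Next, let $t$ be a maximal element of $I$. By \eqref{eq:up}, we have
$t_1<\cdots<t_{n-1}$. Let $t_m$ be the smallest entry of $t$, and let $y$ be the integer
with $R-n<y\le R$ which is congruent to $t_m$. If $t_j<y\le R_j$ for some $j\ne m$, then
the reflection which replaces $(t_m,t_j)$ by $(t_m+t_j-y,\,y)$ increases the sum of
squares and does not leave $I$; this contradicts the maximality of $t$. Thus
\begin{equation}\label{eq:y}
 t_j>y\qquad\text{for all $j\ne m$ such that $y\le R_j$}\,.
\end{equation}
This applies to at least $n-2$ indices, so $y\le R-n+2\le R'$. Therefore \eqref{eq:y}
applies to all $j\ne m$, and the entries other than $t_m$ are $R-n+2,\ldots,R$. One of
them is $R'$. If $t_j=R'$ with $j<n$, then $t<r_{jn,0}t\in I$, a contradiction. Hence
$t_n=R'$, and $t$ is uniquely determined. So $I=[e,w]$ for some $w$, and $w_n=R'$.

Finally, let $t\in I$ and $i<j$. We have $r_{ij,k}t\in I$ if and only if
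$-(R_j-t_i)\le kn\le R_i-t_j$. Since $(R_i-t_j)+(R_j-t_i)\ge0$, the number of such $k$ is
$\lfloor(R_i-t_j)/n\rfloor+\lfloor(R_j-t_i)/n\rfloor+1$. So the degree of $t$ in $I$
equals
\[
 \binom{n}{2}+\sum_{i=1}^n\sum_{j=1}^n\fl{R_i-t_j}-\sum_{j=1}^n\fl{R-t_j}
 +\left(\fl{R-t_n}-\fl{R'-t_n}\right).
\]
For a fixed integer $c$, the sum $\sum_j\lfloor(c-t_j)/n\rfloor$ does not depend on
$t\in\CA$, because the $t_j$ form a complete system of residues with a fixed sum. The
expression in parentheses counts the integers among $R'+1,\ldots,R$ which are congruent
to $t_n$, so it is the right-hand side of \eqref{eq:defect}. Thus the two sides of
\eqref{eq:defect} differ by a constant. Both vanish at $t=w$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $W$ be of type $A_{n-1}^{(1)}$, and let $J\subset S$ be a subset with $|J|\le n-2$
which contains two non-commuting simple reflections. Then
Conjecture~{\rm\ref{conj:lookup}} fails for $(W,J)$.
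\end{thm}

\begin{proof}
After rotating the Dynkin diagram, we may assume that
$\{\sigma_{2-b},\ldots,\sigma_{0}\}$ is a connected component of $J$, where
$3\le b\le n-1$; in particular, $\sigma_{1-b},\sigma_1\notin J$. We apply
Proposition~\ref{prop:family} with this $b$ and with a large integer
$R\equiv1-b \pmod n$. Then $R'\equiv1\pmod n$, and $B$ consists of the residues of
$2-b,\ldots,1$. The map $\sigma_c$ preserves $I$ whenever $c$ is not the residue of $R$
or $R'$. Hence $w\in M_J$.

Let $x:=w_J\in M_J$. In the sequence $o$, the values $1,0,\ldots,2-b$ occupy the
positions $n-1,n,\ldots,n+b-2$. In the sequence $x$, they occupy the same positions in
the opposite order. Thus
\begin{equation}\label{eq:px}
 p_x(2-b)=n-1\,,\qquad p_x(3-b)=n\,,\qquad p_x(4-b)=n+1\,.
\end{equation}
Choose an index $i<n$ such that $x_i\bmod n\notin B$, and an integer $k$ such that
$r_{in,k}x>x$. If $R$ is large enough, then $r_{in,k}x\in I$. By \eqref{eq:defect}, we
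have $q_w(x)=0$ and $q_w(r_{in,k}x)=1$. So the conclusion of
Conjecture~\ref{conj:lookup} does not hold for $x$ and $w$.

It remains to show that no neighbor $y\in I$ of $x$ with $q_w(y)=1$ belongs to $M_J$. By
\eqref{eq:defect}, such a neighbor has the form $y=r_{jn,l}x$ with
$x_j\bmod n\notin B$. This reflection moves the value $3-b$ away from position $n$, but
it does not move the values $2-b$ and $4-b$. By \eqref{eq:px}, we cannot have
$p_y(2-b)<p_y(3-b)<p_y(4-b)$. Therefore, by \eqref{eq:descent}, one of
$\sigma_{2-b},\sigma_{3-b}\in J$ is not a right descent of $y$, and $y\notin M_J$.
\end{proof}

\begin{ex}\label{ex:A3}
Let $n=4$, $J=\{\sigma_{-1},\sigma_0\}$, and $R=6$. Then $b=3$, $R'=5$, and
$w=(-9,4,6,5)$ has length $14$. An element $t\le w$ has defect $1$ if
$t_4\equiv2\pmod4$, and defect $0$ otherwise. The element $x=w_J=(5,2,-1,0)$ has exactly
two neighbors of positive defect, namely $(5,0,-1,2)$ and $(5,4,-1,-2)$, and neither of
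them lies in $M_J$. Note also that the identity and the four simple reflections all have
defect zero. So Theorem~\ref{thm:two} is false without the assumption \eqref{eq:hyp}.
\end{ex}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:counter} is consistent with \cite{GG}, where
Conjecture~\ref{conj:lookup} is proved in type $A_{n-1}^{(1)}$ for $J=\emptyset$ and for
$|J|=n-1$. We have not decided the remaining cases in this type, namely those in which
$W_J$ is nontrivial and abelian. Nor do we prove anything about the non-simply-laced
affine Grassmannians. There, planes of types $B_2$ and $G_2$ have to be allowed in
Lemma~\ref{lem:split}, and we have no substitute for Lemma~\ref{lem:hex}.
\end{remark}

\section{Proofs of the lemmas in Section \ref{subsec:slices}}
\label{sec:proofs}

\subsection{Proof of Lemma {\rm\ref{lem:pure}}}
\label{subsec:pfpure}

We follow the argument of \cite[Section~4]{GG}. Let $T$ be the maximal torus of the
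complex Kac-Moody group of $W$; the simple roots are linearly independent characters of
$T$. The projective variety $X_w$ is irreducible of dimension $\ell(w)$, and it is the
union of the Schubert cells $C_y$ for $y\le w$. Each $C_y$ is $T$-equivariantly
isomorphic to the product of the root subgroups for those $\beta\in\Phi^+$ which satisfy
$r_\beta y<y$. The $T$-fixed points of $X_w$ are the elements of $[e,w]$, and they are
attractive. The $T$-stable curves correspond to the edges of the Bruhat graph on
$[e,w]$, and $T$ acts on each of them through its label; see
\cite[Chapters~7 and~12]{Ku}.

We use the following construction \cite[Theorem~17]{Br}. Let $Y\subset X_w$ be an
irreducible closed $T$-stable subvariety, let $v\in Y$ be a fixed point, and let $E$ be
the set of labels of the $T$-stable curves in $Y$ through $v$. Then there are a
$T$-stable affine open neighborhood $Z$ of $v$ in $Y$ and a finite morphism
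\begin{equation}\label{eq:finite}
 f=(f_\beta)_{\beta\in E}:Z\longrightarrow\BA^E\,,
\end{equation}
where $f_\beta$ is a $T$-eigenfunction whose weight is a nonzero multiple of $\beta$. In
particular, $|E|\ge\dim Y$.

Let $T'\subset T$ be the identity component of the common kernel of the roots in $U$. A
root is trivial on $T'$ exactly when it lies in $U$. So the fixed locus $C_y^{T'}$ is an
affine space of dimension $\ell_U(y)$, and it is the orbit of $y$ under the group
generated by the root subgroups for $\Phi^+\cap U$. Let $Y_y$ be its closure. If $Y_y$
contains a fixed point $y'$, then it contains $Y_{y'}$, as it is stable under this
group. We claim that
\begin{equation}\label{eq:closure}
 y'\in Y_y\iff y'\preceq_U y\,.
\end{equation}
If $y'=r_\beta y<y$ with $\beta\in U$, then the curve joining $y$ and $y'$ lies in
$Y_y$; the implication ``$\Leftarrow$'' follows by induction. Conversely, let $y'\ne y$
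be a fixed point in $Y_y$. Then $\dim Y_y>\dim Y_{y'}=\ell_U(y')$. By \eqref{eq:finite},
more than $\ell_U(y')$ stable curves of $Y_y$ pass through $y'$, and their labels lie in
$U$. Hence one of them leads to an upper neighbor of $y'$ in $Y_y$. Repeating this step,
we eventually reach $y$, which proves \eqref{eq:closure}.

Now consider the map \eqref{eq:finite} for $Y=X_w$ and the given point $v$. Since
$q_w(v)=0$, we have $|E|=\dim Z$. The functions $f_\beta$ with $\beta\notin U$ vanish on
$Z^{T'}$. Conversely, if they vanish at a point, then the $T'$-orbit of this point is a
connected subset of a fiber of $f$, so the point is fixed. Thus $Z^{T'}$ is the zero set
of $\dim Z-d_U(v)$ functions on the irreducible variety $Z$, and it has a finite
morphism to an affine space of dimension $d_U(v)$. By Krull's theorem, all its
irreducible components have dimension exactly $d_U(v)$.

The variety $X_w^{T'}$ is the union of the $Y_y$ for $y\le w$. By \eqref{eq:closure} and
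the assumptions on $m$, the subvariety $Y_m$ is one of its irreducible components, and
it contains $v$. Therefore $\ell_U(m)=\dim Y_m=d_U(v)$. \qed

\subsection{Proof of Lemma {\rm\ref{lem:hex}}}
\label{subsec:pfhex}

We need a description of the lower intervals in type $A_2^{(1)}$. Their convex shape is
known from \cite{GL,BG2}; we give a short proof of the version that we use. With the
notation of Section~\ref{subsec:affperm} for $n=3$, call a subset of $\CA$ a \emph{box}
if it is defined by inequalities $a_i\le t_i\le b_i$ for $i=1,2,3$.

\begin{lem}\label{lem:box}
In type $A_2^{(1)}$, every interval $[e,m]$ is a box.
\end{lem}

\begin{proof}
We use induction on $\ell(m)$, the case $m=e$ being obvious. Write $m=sm'>m'$ with
$s\in S$. The map $t\mapsto(t_3+2,\,t_1-1,\,t_2-1)$ fixes $o$, permutes the walls of the
fundamental alcove cyclically, and sends boxes to boxes. So we may assume that
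$s=r_{12,0}$. Let $a_i$ and $b_i$ be the minimum and the maximum of $t_i$ on the box
$[e,m']$. Since $[e,m]=[e,m']\cup s[e,m']$, it suffices to show that an element
$t\in\CA$ with $t_1>t_2$ lies in $[e,m']$ if and only if
\[
 a_2\le t_1,\,t_2\le b_1\qquad\text{and}\qquad a_3\le t_3\le b_3\,.
\]
These conditions are clearly necessary. Assuming them, we must prove that $t_1\ge a_1$
and $t_2\le b_2$.

For $c\in\BZ$, the elements of $\CA$ with last entry $c$ form a coset of the infinite
dihedral group generated by the $r_{12,k}$. The minimum of this coset is the element
$\tau(c)$ whose first entry is the least integer greater than $(3-c)/2$, and whose
second entry is the greatest integer less than $(3-c)/2$. The order ideal $[e,m']$ meets
the cosets with $c=a_3$ and $c=b_3$, so it contains $\tau(a_3)$ and $\tau(b_3)$. From
$t_1>(3-t_3)/2\ge(3-b_3)/2$, we get $t_1\ge\tau(b_3)_1\ge a_1$. Similarly,
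$t_2\le\tau(a_3)_2\le b_2$.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:hex}}]
Let $y$ be the largest element of $W_Pv$. By assumption, the other five elements of this
coset lie in $[e,m]$.

In type $A_2^{(1)}$, the three reflections of $W_P$ have the form $r_{12,k}$,
$r_{23,l}$, $r_{13,k+l}$, and each of the three entries is fixed by one of them. So
each entry of $y$ coincides with the corresponding entry of some element of $[e,m]$.
Lemma~\ref{lem:box} gives $y\le m$.

In the other two cases, $W$ is a standard parabolic subgroup of a symmetric group, and
$W_P$ permutes three values $a<b<c$. They appear in $y$ in the order $c,b,a$. In the two
elements with $\ell_P=2$, they appear in the orders $c,a,b$ and $b,c,a$. Hence, for each
$k$, the set of the first $k$ entries of $y$ coincides with the corresponding set for
one of these two elements. By the tableau criterion \cite[Theorem~2.6.3]{BB}, we have
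$y\le m$.
\end{proof}

\begin{thebibliography}{BaG}

\bibitem[BaG]{BaG}
G.~T. Barkley and C.~Gaetz.
\newblock Bounded Bruhat intervals and affine Coxeter groups.
\newblock Preprint {\tt arXiv:2606.16894}.

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter groups}.
\newblock Graduate Texts in Mathematics Vol.~231, Springer, New York, 2005.

\bibitem[BG1]{BG1}
B.~D. Boe and W.~Graham.
\newblock A lookup conjecture for rational smoothness.
\newblock {\em Amer. J. Math.}, 125:317--356, 2003.

\bibitem[BG2]{BG2}
B.~D. Boe and W.~Graham.
\newblock Singular loci of Schubert varieties and the Lookup Conjecture in type
$\tilde A_2$.
\newblock Preprint {\tt arXiv:2407.02338}.

\bibitem[Br]{Br}
M.~Brion.
\newblock Equivariant cohomology and equivariant intersection theory.
\newblock In {\em Representation Theories and Algebraic Geometry} (Montreal, 1997),
pp.~1--37, Kluwer, Dordrecht, 1998.

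\bibitem[Ca]{Ca}
J.~B. Carrell.
\newblock The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational
smoothness of Schubert varieties.
\newblock In {\em Algebraic Groups and Their Generalizations: Classical Methods},
Proc. Sympos. Pure Math. Vol.~56, Part~1, pp.~53--61, Amer. Math. Soc., Providence, RI,
1994.

\bibitem[CK]{CK}
J.~B. Carrell and J.~Kuttler.
\newblock Smooth points of $T$-stable varieties in $G/B$ and the Peterson map.
\newblock {\em Invent. Math.}, 151:353--379, 2003.

\bibitem[De]{De}
V.~V. Deodhar.
\newblock Local Poincar\'e duality and nonsingularity of Schubert varieties.
\newblock {\em Comm. Algebra}, 13:1379--1388, 1985.

\bibitem[Dy1]{Dy1}
M.~J. Dyer.
\newblock On the ``Bruhat graph'' of a Coxeter system.
\newblock {\em Compositio Math.}, 78:185--191, 1991.

\bibitem[Dy2]{Dy2}
M.~J. Dyer.
\newblock The nil Hecke ring and Deodhar's conjecture on Bruhat intervals.
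\newblock {\em Invent. Math.}, 111:571--574, 1993.

\bibitem[GG]{GG}
C.~Gaetz and Y.~Gao.
\newblock Reflection subgroups and the Lookup Conjecture.
\newblock Preprint {\tt arXiv:2611.33572}.

\bibitem[GL]{GL}
W.~Graham and W.~Li.
\newblock The Bruhat order, the lookup conjecture and spiral Schubert varieties of type
$\tilde A_2$.
\newblock {\em Rocky Mountain J. Math.}, 51:149--192, 2021.

\bibitem[Ku]{Ku}
S.~Kumar.
\newblock {\em Kac-Moody Groups, Their Flag Varieties and Representation Theory}.
\newblock Progress in Mathematics Vol.~204, Birkh\"auser, Boston, 2002.

\end{thebibliography}
\end{document}
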